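# A linear-algebra proof of Li's theorem on basic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-W. Li proved that the coefficients of the basic function of an unramified $L$-factor are generalized Kostka–Foulkes polynomials, that their generating series is rational, and that it is the Poincaré series of an algebra of invariants. We prove all three statements from Weyl's character formula, the unitary trick and the representation theory of $\mathfrak{sl}_2$. The one substantial step is a vanishing theorem. We deduce it from a formula for the commutator of two derivations, which is checked on generators.

## 1. The theorem

Everything takes place on the dual side. Let $G$ be a connected complex reductive group (Li's $\hat G$), with Borel subgroup $B=TU$, Weyl group $W$ and weight lattice $\Lambda$. Let $R$ be the set of roots of $\mathfrak u=\operatorname{Lie}U$, and put $\varrho=-\frac12\sum_{\alpha\in R}\alpha$. Let $\Lambda_-$ be the set of antidominant weights. For $\lambda\in\Lambda_-$, let $V(\lambda)$ be the irreducible representation with lowest weight $\lambda$.

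Fix a central subgroup $\mathbb G_m\subset G$, and write $|\mu|\in\mathbb Z$ for the restriction of $\mu\in\Lambda$ to it (Li's $\det_G\mu$). Put
$$\Lambda_\ominus=\{\mu\in\Lambda_-:|\mu|\ge0\}.$$
Fix a finite-dimensional representation $V$ on which $z\in\mathbb G_m$ acts as the scalar $z$. Let $\nu_1,\dots,\nu_n$ be its weights, with multiplicity. Thus $|\nu_i|=1$, while $|\alpha|=0$ for every root $\alpha$.

**The polynomials.** For a finite multiset $\Sigma$ of weights in an open half-space, define, following Panyushev [P1],
$$\prod_{\xi\in\Sigma}(1-qe^{-\xi})^{-1}=\sum_\nu\mathcal P_\Sigma(\nu;q)e^\nu,$$
$$m^\mu_{\lambda,\Sigma}(q)=\sum_{w\in W}\operatorname{sgn}(w)\,\mathcal P_\Sigma\bigl(w(\lambda+\varrho)-(\mu+\varrho);q\bigr).$$
Lusztig's $q$-analogue of weight multiplicity is $K_{\lambda\mu}=m^\mu_{\lambda,R}$. For $\mu\in\Lambda_\ominus$, Li defines
$$c_\mu(q^{-1})=\sum_{\lambda\in\Lambda_-}[\operatorname{Sym}^{|\mu|}V:V(\lambda)]\,K_{\lambda\mu}(q),
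\qquad
\mathbf P=\sum_{\mu\in\Lambda_\ominus}c_\mu(q^{-1})\,e^\mu X^{|\mu|}.$$

The basic function lives on the split group dual to $G$, over a local field with residue cardinality $q_F$. In Li's notation, it is obtained from $\mathbf P$ by substituting $q\mapsto q_F^{-1}$ and $e^\mu\mapsto q_F^{-\langle\rho_{B^-},\mu\rangle}\mathbf 1_{K\mu(\varpi)K}$. Its Satake transform is the $L$-factor of $V$. This motivates the definition of $c_\mu$ and is not used below.

**The algebra.** Let
$$\mathcal Z=\bigoplus_{\mu\in\Lambda_\ominus}\mathcal Z_\mu,\qquad \mathcal Z_\mu=\mathbb C[V]\otimes\Gamma\bigl(G\times^B\mathfrak u,\mathscr L(\mu)\bigr).$$
Concretely, $\mathcal Z_\mu$ consists of the regular functions $\sigma$ on $V\times G\times\mathfrak u$ such that
$$\sigma(v,gh^{-1},hx)=\mu(h)\,\sigma(v,g,x)\qquad(h\in B),$$
where $B$ acts on $\mathfrak u$ by the adjoint action. The group $G$ acts on $\mathcal Z_\mu$ through its diagonal left action on $V\times G$. Let $\mathcal Z_{\mu,k,j}$ be the part of degree $k$ in $v$ and degree $j$ in $x$.

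**Theorem** (Li [L, Theorem 5.3.1 and Corollary 5.3.2]). *Let $\Psi=R\sqcup\{\nu_1,\dots,\nu_n\}$.*

**(a)** *For every $\mu\in\Lambda_\ominus$,*
$$c_\mu(q^{-1})=q^{-|\mu|}\,m^\mu_{0,\Psi}(q).$$

**(b)** *There are $\mu_1,\dots,\mu_s\in\Lambda_\ominus$ and integers $d_i\ge0$ such that*
$$\mathbf P=\frac{Q}{\prod_{i=1}^s\bigl(1-q^{d_i}e^{\mu_i}X^{|\mu_i|}\bigr)},$$
*where $Q$ is a finite $\mathbb Z$-linear combination of monomials $e^\mu X^{|\mu|}q^d$.*

**(c)** *$\mathbf P$ is the Poincaré series of $\mathcal Z^G$:*
$$\mathbf P=\sum_{\mu\in\Lambda_\ominus}\sum_{k,j\ge0}\dim\mathcal Z^G_{\mu,k,j}\;e^\mu X^kq^j.$$

Li also writes the series in (c) in terms of an auxiliary variety. Section 6 matches that notation with ours.

## 2. Previous work and what is new

Li's proof uses the Borel–Weil–Bott theorem and Panyushev's vanishing theorem [P1], which rests on Kempf's form of Grauert–Riemenschneider vanishing. For (b), Li follows Broer [Bro]. He realizes $\mathcal Z$ as the coordinate ring of an affine variety by collapsing a homogeneous bundle, then applies finite generation of invariants and the Hilbert–Serre theorem.

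A short route to (a) is already known. Sakellaridis [Sa] obtained a product formula for inverse Satake transforms, which in this setting is (2) below up to conventions. In [Sa, §8] he relates it to (a), following an explanation by Li. The case $\Sigma=R$ of our identity (1) is due to R. Gupta (Brylinski); see [P2, §1.2]. I claim no novelty for Section 3.

The product formula computes an Euler characteristic. The difficulty, in (c), is to show that this Euler characteristic is the dimension of the space of invariants. This is essentially the theorem of Hesselink, Brylinski and Broer [H, Bry, Bro]. The required vanishing has been proved by Grauert–Riemenschneider [Bro] and by Frobenius splitting [KLT]. The closely related theorem on the Brylinski filtration also has a proof by Verma modules [JLZ].

The most elementary earlier approach I know is Slofstra's [Sl, §4], which adapts the Laplacian method of Fishel, Grojnowski and Teleman [FGT, §3]. It introduces a semi-infinite bicomplex, evaluates the semi-infinite cocycle, quotes Teleman's Nakano identity [T], and computes a curvature operator. For $\mathfrak g[z]$, [FGT] also gives a direct verification with second-order operators, carried out in an appendix.

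**What is new is the proof**, in two places.

1. The sum-of-squares identity behind the vanishing theorem (Lemma 3) is derived from one first-order commutator formula (Lemma 2). The shape of the identity and the rescaled metric come from [FGT, Sl]. Our derivation needs no bicomplex, cocycle, Nakano identity or curvature, and never computes the adjoint of the differential.
2. Rationality, with Li's form of the denominator, is separated from the vanishing theorem and from invariant theory. It follows from the product formula by a variant of Elliott's classical partial-fraction reduction [E]; see also [X]. This gives an algorithm for the numerator and the denominator.

No result from the papers cited in this section is used in the proofs.

## 3. Proof of (a)

We work in $\mathbb Z[\Lambda][[X,q]]$ and write $[e^\mu]$ for the coefficient of $e^\mu$. Put
$$\Phi=\prod_{\alpha\in R}\frac{1-e^\alpha}{1-qe^\alpha}\;\prod_{i=1}^n\frac1{1-Xe^{\nu_i}}.$$
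Every monomial of $\Phi$ has the form $e^\mu X^{|\mu|}q^j$ with $|\mu|\ge0$ and $j\ge0$. Call such monomials *admissible*.

Weyl's character formula, for the positive system $-R$, says
$$\sum_{w\in W}\operatorname{sgn}(w)\,e^{w(\lambda+\varrho)-\varrho}=\operatorname{ch}V(\lambda)\prod_{\alpha\in R}(1-e^\alpha).$$
Since $\mathcal P_\Sigma(\nu;q)=[e^{-\nu}]\prod_{\xi\in\Sigma}(1-qe^\xi)^{-1}$, it gives
$$m^\mu_{\lambda,\Sigma}(q)=[e^\mu]\left(\operatorname{ch}V(\lambda)\,\frac{\prod_{\alpha\in R}(1-e^\alpha)}{\prod_{\xi\in\Sigma}(1-qe^\xi)}\right).\tag{1}$$

Take $\Sigma=R$ and sum over the irreducible constituents of $\operatorname{Sym}^{|\mu|}V$. Because $\sum_kX^k\operatorname{ch}\operatorname{Sym}^kV=\prod_i(1-Xe^{\nu_i})^{-1}$, we obtain
$$c_\mu(q^{-1})\,X^{|\mu|}=[e^\mu]\,\Phi\qquad(\mu\in\Lambda_\ominus).\tag{2}$$
Now set $X=q$. By (1) with $\lambda=0$ and $\Sigma=\Psi$, the right side becomes $m^\mu_{0,\Psi}(q)$. This proves (a). ∎

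## 4. Proof of (b)

By (2), $\mathbf P$ is obtained from $\Phi$ by deleting the monomials whose weight is not antidominant. We do this one wall at a time.

Let $M$ be a set of admissible monomials, closed under multiplication, each of positive total degree in $X,q$. Call a series *$M$-rational* if it equals $Q/\prod_{i=1}^s(1-a_i)$, where $a_i\in M$ and $Q$ is a finite integral combination of admissible monomials. The $M$-rational series form a ring.

For a linear form $\ell:\Lambda\to\mathbb Z$, put $\ell(e^\mu X^kq^j)=\ell(\mu)$. Let $\Omega_\ell$ be the operator that deletes all monomials with $\ell<0$.

**Lemma 1.** *$\Omega_\ell$ takes $M$-rational series to $M'$-rational series, where $M'=\{a\in M:\ell(a)\ge0\}$.*

*Proof.* We use induction on the number $s$ of factors in the denominator.

If all $\ell(a_i)>0$, then all $a_i$ lie in $M'$ and $\Omega_\ell$ deletes only finitely many terms. If all $\ell(a_i)<0$, it keeps only finitely many terms. The claim holds in both cases, which include $s=0$.

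If some $\ell(a_i)=0$, multiplication by $(1-a_i)^{-1}$ commutes with $\Omega_\ell$. Pull this factor out and apply the induction hypothesis.

Otherwise there are two factors $1-a$ and $1-a'$ with $\ell(a)>0>\ell(a')$. Since $1-a$ divides $1-a^r$, we may replace $a$ and $a'$ by positive powers at the cost of changing $Q$. So assume $\ell(aa')=0$, and write
$$\frac1{(1-a)(1-a')}=\frac1{1-aa'}\left(\frac1{1-a}+\frac{a'}{1-a'}\right).$$
The factor $(1-aa')^{-1}$ commutes with $\Omega_\ell$, and $aa'\in M'$. Pulling it out leaves two fractions with $s-1$ factors each. ∎

Let $M$ consist of all nonempty products of the monomials $qe^\alpha$ and $Xe^{\nu_i}$. Then $\Phi$ is $M$-rational. Apply Lemma 1 successively with $\ell=-\langle\,\cdot\,,\alpha^\vee\rangle$, for each simple root $\alpha$. The result is $\mathbf P$, with a denominator whose monomials are admissible and have antidominant weight. This is (b). ∎

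## 5. Proof of (c)

A function $\sigma\in\mathcal Z_\mu$ is $G$-invariant exactly when it has the form $\sigma(v,g,x)=f(g^{-1}v,x)$. Hence, compatibly with the degrees in $v$ and $x$,
$$\mathcal Z_\mu^G\cong\{f\in\mathbb C[V\times\mathfrak u]:f(hv,hx)=\mu(h)f(v,x)\text{ for all }h\in B\}.\tag{3}$$
We shall realize this space as $H^0$ of a complex with Euler characteristic $[e^\mu]\Phi$, and show that the complex has no other cohomology.

### 5.1. Orthonormal bases

Choose a maximal compact subgroup of $G$ containing that of $T$. Make it act unitarily on $V$ and on a faithful representation $G\subset GL_N$. Then $\mathfrak g$ is closed under the conjugate transpose $y\mapsto y^*$. Give $\mathfrak g$ the Hermitian form $\operatorname{tr}(yz^*)$. On both $\mathfrak g$ and $V$, the element $y^*$ acts as the adjoint of $y$.

Choose unit root vectors $E_\alpha$ for $\alpha\in R$, and put $F_\alpha=E_\alpha^*$. Choose an orthonormal basis $\{H_i\}$ of $\mathfrak t$ with $H_i^*=H_i$. The formula $(\mu,\alpha)=\sum_i\mu(H_i)\alpha(H_i)$ defines a $W$-invariant inner product on $\Lambda\otimes\mathbb R$. In particular,
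$$(\mu,\alpha)\le0\qquad(\mu\in\Lambda_-,\ \alpha\in R).\tag{4}$$

The set $\mathcal B=\{H_i\}\cup\{E_\alpha\}$ is an orthonormal basis of $\mathfrak b$, and $\{b^*:b\in\mathcal B\}$ is one of $\mathfrak b^-=\mathfrak u^\perp$. Write $y=y_++y_-$ according to $\mathfrak g=\mathfrak u\oplus\mathfrak b^-$.

From now on $\alpha,\beta,\gamma$ range over $R$, and sums over $b$ range over $\mathcal B$. For $b\in\mathfrak b$, define numbers $b_{\alpha\beta}$ by $[b,E_\beta]=\sum_\alpha b_{\alpha\beta}E_\alpha$. Then
$$[b^*,E_\alpha]_+=\sum_\beta\overline{b_{\alpha\beta}}\,E_\beta,\qquad [F_\alpha,E_\beta]_-=-\sum_b b_{\alpha\beta}\,b^*.\tag{5}$$
The first formula is adjointness. The second holds because $\operatorname{tr}([F_\alpha,E_\beta]b)=\operatorname{tr}(F_\alpha[E_\beta,b])=-b_{\alpha\beta}$.

### 5.2. The complex

Let $w_1,\dots,w_n$ be an orthonormal basis of $V$, with $w_i$ of weight $\nu_i$. The algebra
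$$A=\mathbb C[V\times\mathfrak u]\otimes\textstyle\bigwedge\mathfrak u^\vee$$
is freely generated, as a supercommutative algebra, by even coordinates $v_i,x_\alpha$ and odd coordinates $\psi_\alpha$. Put $\partial_\alpha=\partial/\partial x_\alpha$ and $\iota_\alpha=\partial/\partial\psi_\alpha$.

Assign weight $\nu_i$ to $v_i$, and weight $\alpha$ to both $x_\alpha$ and $\psi_\alpha$. Let $A^p_{\mu,k,j}$ be the finite-dimensional subspace of weight $\mu$ and of degrees $k,j,p$ in $v,x,\psi$ respectively. Counting monomials gives
$$\Phi=\sum_{\mu,k,j,p}(-1)^p\dim A^p_{\mu,k,j}\;e^\mu X^kq^j.\tag{6}$$

Collect the generators into
$$v=\sum v_i\otimes w_i,\qquad x=\sum x_\alpha\otimes E_\alpha,\qquad\psi=\sum\psi_\alpha\otimes E_\alpha.$$
Extend the bracket and the action on $V$ by
$$[a\otimes y,a'\otimes y']=aa'\otimes[y,y'],\qquad(a\otimes y)(a'\otimes w)=aa'\otimes yw.$$
The bracket of two elements with odd coefficients is then symmetric.

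Derivations of $A$ act on the first tensor factor, and are determined by their values on $v,x,\psi$. For $y\in\mathfrak g$, define three derivations by the following table.

| | parity | on $v$ | on $x$ | on $\psi$ |
|---|---|---|---|---|
| $d$ | odd | $\psi v$ | $[\psi,x]$ | $\frac12[\psi,\psi]$ |
| $\theta_y$ | even | $yv$ | $[y,x]_+$ | $[y,\psi]_+$ |
| $\eta_y$ | odd | $0$ | $[y,\psi]_+$ | $0$ |

Up to sign, $d$ is the Chevalley–Eilenberg differential of $\mathfrak u$. The usual identities
$$d^2=0,\qquad d\iota_\alpha+\iota_\alpha d=\theta_{E_\alpha}\tag{7}$$
are immediate on generators. The operator $d$ preserves $\mu,k,j$ and raises $p$ by one.

In degree $p=0$ we have $d=\sum_\alpha\psi_\alpha\theta_{E_\alpha}$, whose kernel consists of the $U$-invariant functions. Also, a function $f$ has weight $\mu$ exactly when $f(hv,hx)=\mu(h)f(v,x)$ for all $h\in T$. So (3) gives
$$H^0(A^\bullet_{\mu,k,j})\cong\mathcal Z^G_{\mu,k,j}\qquad(\mu\in\Lambda_\ominus).\tag{8}$$

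### 5.3. The commutator

In operator formulas, $x_\beta$ and $\psi_\beta$ denote left multiplication, and juxtaposition denotes composition.

**Lemma 2.** *For every $\alpha\in R$,*
$$[d,\theta_{F_\alpha}]=\sum_{b,\beta}b_{\alpha\beta}\,\bigl(\eta_{b^*}\,x_\beta-\theta_{b^*}\,\psi_\beta\bigr).$$

*Proof.* Put $y=F_\alpha$. Using the table, the Jacobi identity and $[\mathfrak u,\mathfrak u]\subset\mathfrak u$, we find
$$\begin{aligned}
[d,\theta_y]\,v&=y\psi v-[y,\psi]_+v-\psi yv&&=[y,\psi]_-\,v,\\
[d,\theta_y]\,x&=[y,[\psi,x]]_+-[[y,\psi]_+,x]-[\psi,[y,x]_+]&&=[[y,\psi]_-,x]_+-[[y,x]_-,\psi]_+,\\
[d,\theta_y]\,\psi&=\tfrac12[y,[\psi,\psi]]_+-[[y,\psi]_+,\psi]&&=[[y,\psi]_-,\psi]_+.
\end{aligned}$$
By (5),
$$[y,\psi]_-=-\sum_{b,\beta}b_{\alpha\beta}\,\psi_\beta\otimes b^*,\qquad[y,x]_-=-\sum_{b,\beta}b_{\alpha\beta}\,x_\beta\otimes b^*.$$
Hence
$$[d,\theta_y]=\sum_{b,\beta}b_{\alpha\beta}\,\bigl(x_\beta\,\eta_{b^*}-\psi_\beta\,\theta_{b^*}\bigr),$$
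because both sides are odd derivations that agree on generators.

Moving $x_\beta$ and $\psi_\beta$ to the right changes each parenthesis by multiplication by the element $\eta_{b^*}(x_\beta)-\theta_{b^*}(\psi_\beta)$. This element is zero by the table. ∎

### 5.4. A sum of squares

Put $t_\alpha=1/\operatorname{ht}(\alpha)$, where $\operatorname{ht}$ is the height of a root. Give $A$ the positive definite Hermitian form for which distinct monomials are orthogonal and
$$\Bigl\|\prod_iv_i^{k_i}\prod_\alpha x_\alpha^{j_\alpha}\prod_{\alpha\in I}\psi_\alpha\Bigr\|^2=\prod_ik_i!\,\prod_\alpha j_\alpha!\,\prod_{\alpha\in I}t_\alpha\qquad(I\subset R).$$
Writing $\dagger$ for adjoints, we have
$$v_i^\dagger=\partial/\partial v_i,\qquad x_\alpha^\dagger=\partial_\alpha,\qquad\psi_\alpha^\dagger=t_\alpha\iota_\alpha.$$

Define
$$\delta=\sum_\alpha t_\alpha\,\theta_{F_\alpha}\iota_\alpha,\qquad\square=d\delta+\delta d.$$
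The operator $\iota_\alpha$ lowers the weight by $\alpha$, and $\theta_{F_\alpha}$ raises it by $\alpha$. Thus $\delta$ preserves $\mu,k,j$ and lowers $p$ by one.

**Lemma 3.** *On elements of weight $\mu$,*
$$\square=\sum_b\eta_{b^*}\eta_{b^*}^\dagger+\sum_\gamma t_\gamma\,\theta_{F_\gamma}\theta_{F_\gamma}^\dagger-\sum_\alpha(\mu,\alpha)\,\psi_\alpha\psi_\alpha^\dagger.$$

*Proof.* For $b\in\mathfrak b$, put
$$C_b=\sum_{\alpha,\beta}t_\alpha b_{\alpha\beta}\,x_\beta\iota_\alpha,\qquad S_b=\sum_{\alpha,\beta}t_\alpha b_{\alpha\beta}\,\psi_\beta\iota_\alpha.$$
By (7),
$$\square=\sum_\alpha t_\alpha\bigl(\theta_{F_\alpha}\theta_{E_\alpha}+[d,\theta_{F_\alpha}]\,\iota_\alpha\bigr).$$
Insert Lemma 2, and split the sum $\sum_b\theta_{b^*}S_b$ into the terms $b=E_\gamma$ and $b=H_i$. This gives
$$\square=\sum_b\eta_{b^*}C_b+\sum_\gamma\theta_{F_\gamma}\bigl(t_\gamma\theta_{E_\gamma}-S_{E_\gamma}\bigr)-\sum_i\theta_{H_i}S_{H_i}.$$
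These three sums match those in the statement, as follows.

*First sum.* By (5), $\eta_{b^*}=\sum_{\alpha,\beta}\overline{b_{\alpha\beta}}\,\psi_\alpha\partial_\beta$. Therefore $\eta_{b^*}^\dagger=C_b$.

*Second sum.* Take $b=E_\gamma$. Let $D_y$ be the part of $\theta_y$ that acts on the variables $v_i$. Then $D_{b^*}^\dagger=D_b$, because $b^*$ is the adjoint of $b$ on $V$. By (5),
$$\theta_b=D_b+\sum_{\alpha,\beta}b_{\alpha\beta}(x_\beta\partial_\alpha+\psi_\beta\iota_\alpha),\qquad
\theta_{b^*}=D_{b^*}+\sum_{\alpha,\beta}\overline{b_{\alpha\beta}}(x_\alpha\partial_\beta+\psi_\alpha\iota_\beta).$$
Since $(\psi_\alpha\iota_\beta)^\dagger=(t_\alpha/t_\beta)\,\psi_\beta\iota_\alpha$, we get
$$\theta_b-\theta_{b^*}^\dagger=\sum_{\alpha,\beta}b_{\alpha\beta}\Bigl(1-\frac{t_\alpha}{t_\beta}\Bigr)\psi_\beta\iota_\alpha.$$
If $b_{\alpha\beta}\ne0$, then $\alpha=\beta+\gamma$, and additivity of the height gives $1-t_\alpha/t_\beta=t_\alpha/t_\gamma$. The right side is therefore $S_b/t_\gamma$. In other words,
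$$t_\gamma\theta_{E_\gamma}-S_{E_\gamma}=t_\gamma\theta_{F_\gamma}^\dagger.$$

*Third sum.* We have $S_{H_i}=\sum_\alpha\alpha(H_i)\psi_\alpha\psi_\alpha^\dagger$. This operator preserves weights, and $\theta_{H_i}$ acts in weight $\mu$ as the scalar $\mu(H_i)$. Hence $\sum_i\theta_{H_i}S_{H_i}=\sum_\alpha(\mu,\alpha)\psi_\alpha\psi_\alpha^\dagger$. ∎

### 5.5. Vanishing

**Proposition 4.** *If $\mu$ is antidominant and $p>0$, then $H^p(A^\bullet_{\mu,k,j})=0$.*

*Proof.* We may assume $R\neq\emptyset$. We first show that $\square$ is injective on $A^p_{\mu,k,j}$. Suppose $\square u=0$. By Lemma 3,
$$0=\langle\square u,u\rangle=\sum_b\|C_bu\|^2+\sum_\gamma t_\gamma\|\theta_{F_\gamma}^\dagger u\|^2-\sum_\alpha(\mu,\alpha)\|\psi_\alpha^\dagger u\|^2.$$
By (4), this is a sum of nonnegative terms. Thus $C_bu=0$ for all $b\in\mathcal B$, and by linearity for all $b\in\mathfrak b$.

View $u$ as a polynomial map $V\times\mathfrak u\to\bigwedge^p\mathfrak u^\vee$. At a point $(w,y)$, the operator $C_b$ is contraction with $\tau([b,y])$, where $\tau$ is the invertible linear map $E_\alpha\mapsto t_\alpha E_\alpha$. An exterior form of positive degree that is killed by every contraction is zero. Hence $u(w,y)=0$ whenever $[\mathfrak b,y]=\mathfrak u$.

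This condition on $y\in\mathfrak u$ is Zariski open. To see that it can be met, we use Kostant's principal triple. Let $H$ be the sum of the positive coroots, so that $\alpha(H)=2\operatorname{ht}(\alpha)$. With sums over the simple roots only, write
$$H=\sum n_\alpha[E_\alpha,F_\alpha],\qquad E=\sum E_\alpha,\qquad F=\sum n_\alpha F_\alpha.$$
Then $(E,H,F)$ is an $\mathfrak{sl}_2$-triple. So for $r\ge0$, $\operatorname{ad}E$ maps the $r$-eigenspace of $\operatorname{ad}H$ onto the $(r+2)$-eigenspace, and therefore $[\mathfrak b,E]=\mathfrak u$. It follows that $u$ vanishes on a dense set, so $u=0$.

Finally, $\square$ commutes with $d$. It therefore restricts to an injective, hence bijective, endomorphism of the finite-dimensional space of cocycles in $A^p_{\mu,k,j}$. Every cocycle thus has the form $\square u'$ with $du'=0$, and so equals $d(\delta u')$. ∎

Let $\mu\in\Lambda_\ominus$. By (8) and Proposition 4,
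$$\dim\mathcal Z^G_{\mu,k,j}=\sum_p(-1)^p\dim A^p_{\mu,k,j}.$$
By (6), this is the coefficient of $e^\mu X^kq^j$ in $\Phi$. By (2), it is also the coefficient of that monomial in $\mathbf P$. This proves (c) and completes the proof of the theorem. ∎

## 6. Remarks

**Li's notation $m^\mu_{0,\Psi}(X,q)$.** Li also writes the series in (c) as $\sum_\mu m^\mu_{0,\Psi}(X,q)e^\mu$. By definition, this is the Poincaré series of $\mathbb C[\mathcal Y]^G$, where $\mathcal Y$ is the normalization of the image of the action map
$$\tilde{\mathcal Y}=G\times^B(\Pi\times V\times\mathfrak u)\longrightarrow\Xi\times V\times\mathfrak g.$$
Here $\Pi=\operatorname{Spec}\bigoplus_{\mu\in\Lambda_\ominus}\mathbb C_\mu$ is a normal toric variety, and $\Xi$ is an affine $G$-variety containing it as a closed $B$-subvariety.

Our proof does not need $\mathcal Y$, but the two notations agree for any choice of $\Xi$. The map is proper, since $\tilde{\mathcal Y}$ is closed in $G/B\times\Xi\times V\times\mathfrak g$. It is birational onto its image, since a regular nilpotent element lies in a unique Borel subalgebra. As $\tilde{\mathcal Y}$ is normal, $\mathbb C[\mathcal Y]=\mathbb C[\tilde{\mathcal Y}]$. The isomorphism
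$$\tilde{\mathcal Y}\cong V\times\bigl(G\times^B(\Pi\times\mathfrak u)\bigr),\qquad[g,\pi,v,x]\mapsto(gv,[g,\pi,x]),$$
identifies this ring with $\mathcal Z$, respecting the $G$-action and all gradings. Hence (c) gives $m^\mu_{0,\Psi}(X,q)=c_\mu(q^{-1})X^{|\mu|}$, as in Li's statement.

**The Hesselink–Brylinski–Broer theorem is a by-product.** Proposition 4 and the identification (3) do not use the central $\mathbb G_m$, so they hold for every finite-dimensional $V$ and every $\mu\in\Lambda_-$. Take $V=V(\lambda)$ and $k=1$, and apply (1). This shows that $K_{\lambda\mu}(q)$ is the Poincaré series of
$$\operatorname{Hom}_G\bigl(V(\lambda),\Gamma(G\times^B\mathfrak u,\mathscr L(\mu))\bigr).$$
In particular, $K_{\lambda\mu}(q)$ has nonnegative coefficients.

**A check of Lemma 3.** Take $G=GL_2$, $V=\mathbb C^2$ and $u=v_1^rv_2^sx_\alpha^j\psi_\alpha$. Directly from its definition, $\square$ multiplies $u$ by $s(r+1)$. The three terms of Lemma 3 multiply $u$ by $2(j+1)$, $r(s+1)$ and $-(r-s+2j+2)$. Their sum is $s(r+1)$.

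## References

[Bro] B. Broer, *Line bundles on the cotangent bundle of the flag variety*, Invent. Math. 113 (1993), 1–20.

[Bry] R. K. Brylinski, *Limits of weight spaces, Lusztig's q-analogs, and fiberings of adjoint orbits*, J. Amer. Math. Soc. 2 (1989), 517–533.

[E] E. B. Elliott, *On linear homogeneous Diophantine equations*, Quart. J. Pure Appl. Math. 34 (1903), 348–377.

[FGT] S. Fishel, I. Grojnowski and C. Teleman, *The strong Macdonald conjecture and Hodge theory on the loop Grassmannian*, Ann. of Math. 168 (2008), 175–220; arXiv:math/0411355.

[H] W. H. Hesselink, *Characters of the nullcone*, Math. Ann. 252 (1980), 179–182.

[JLZ] A. Joseph, G. Letzter and S. Zelikson, *On the Brylinski–Kostant filtration*, J. Amer. Math. Soc. 13 (2000), 945–970.

[KLT] S. Kumar, N. Lauritzen and J. F. Thomsen, *Frobenius splitting of cotangent bundles of flag varieties*, Invent. Math. 136 (1999), 603–621.

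[L] W.-W. Li, *Basic functions and unramified local L-factors for split groups*, Sci. China Math. 60 (2017), 777–812; arXiv:1311.2434. Numbering follows the arXiv version.

[P1] D. I. Panyushev, *Generalised Kostka–Foulkes polynomials and cohomology of line bundles on homogeneous vector bundles*, Selecta Math. 16 (2010), 315–342; arXiv:0904.3721.

[P2] D. I. Panyushev, *On Lusztig's q-analogues of all weight multiplicities of a representation*, arXiv:1406.1453.

[Sa] Y. Sakellaridis, *Inverse Satake transforms*, arXiv:1410.2312.

[Sl] W. Slofstra, *A Brylinski filtration for affine Kac–Moody algebras*, Adv. Math. 229 (2012), 968–983; arXiv:1012.2095.

[T] C. Teleman, *Lie algebra cohomology and the fusion rules*, Comm. Math. Phys. 173 (1995), 265–311.

[X] G. Xin, *A fast algorithm for MacMahon's partition analysis*, Electron. J. Combin. 11 (2004), R58; arXiv:math/0408377.
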